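# A short proof of the Ding–Li–Xia theorem, with the exact minimum distance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ding, Li and Xia introduced cyclic codes $\mho(q,m,h)$ that generalise the punctured binary Reed–Muller codes. Their main theorem gives the dimension and the bounds $\frac{q^{h+1}-1}{q-1}\le d\le 2q^h-1$ on the minimum distance. We give a short proof from the definitions that does not use generalised Reed–Muller codes. The $(q-1)$-th powers of the nonzero vectors of any $(h+1)$-dimensional subspace of $\mathbb F_{q^m}$ support a codeword. Its weight equals the lower bound, so the same proof answers their Open Problem 1 for all $q,m,h$.

## 1. Statement and previous work

Let $q$ be a prime power and let $1\le h\le m-1$. Put $F=\mathbb F_{q^m}$ and $n=q^m-1$, and let $\alpha$ generate $F^*$. For $0\le a<q^m$, write $a=\sum_{j=0}^{m-1}a_jq^j$ in base $q$, and let $\operatorname{wt}(a)$ be the number of nonzero digits. Set
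$$
I=\{a:1\le \operatorname{wt}(a)\le h\}\subseteq\{1,\dots,n-1\},
\qquad
g(X)=\prod_{a\in I}(X-\alpha^a).
$$
Multiplication by $q$ modulo $n$ rotates the digits, so $g\in\mathbb F_q[X]$. The code $\mho=\mho(q,m,h)$ is the cyclic code of length $n$ over $\mathbb F_q$ generated by $g$. If we label the $i$-th coordinate by $\alpha^i$, this says
$$
\mho=\Big\{c:F^*\to\mathbb F_q\ :\ \sum_{x\in F^*}c(x)\,x^a=0\ \text{ for all }a\in I\Big\}. \tag{1}
$$

**Theorem.** *The code $\mho(q,m,h)$ has dimension*
$$
q^m-\sum_{i=0}^h\binom mi(q-1)^i
$$
*and minimum distance exactly*
$$
\delta:=1+q+\dots+q^h=\frac{q^{h+1}-1}{q-1}.
$$

Since $1+q+\dots+q^{h-1}\le q^h-1$, we have $\delta\le 2q^h-1$, with equality only when $q=2$. The Theorem therefore contains the main theorem of Ding, Li and Xia [1, Theorem 3], which gives this dimension and the bounds $\delta\le d\le 2q^h-1$.

**Previous results.** In [1], the lower bound comes from the BCH bound. For the upper bound, the authors show that $\mho$ contains the punctured generalised Reed–Muller code of order $(m-h)(q-1)-1$. They then quote the minimum-distance theorem for those codes [3, 4]. Their Open Problem 1 asks whether $d=\delta$ always holds. To my knowledge, equality had been established in the following cases.

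- For $q=2$, the two bounds of [1] coincide.
- The cases $h=m-1$ and $(q,h)=(3,1)$ are in the later version [2]; see the summary in [5, Theorem 1.2].
- Hu and Feng [5] proved it when $h+1$ divides $m$, using codewords supported on subgroups of $F^*$. They also improved the upper bound when $n$ has a suitable divisor.
- For $h=1$, the code $\mho$ is the primitive narrow-sense BCH code of designed distance $q+1$. This case follows from a theorem of Chen, Chen, Ding and Lao [6, §5.4], proved using Goppa codes.

Sun [7] and Zheng [8] have related exact results for BCH codes. In general $\mho$ is a proper subcode of the BCH code of designed distance $\delta$, so the distance of that BCH code gives no upper bound for $\mho$.

**What is new.** We replace the Reed–Muller subcode and the quoted distance theorem by one explicit word with entries $0$ and $1$, which we check directly. This gives $d=\delta$ in all cases.

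The word itself is classical. It is the incidence vector of a projective subspace, familiar from the codes of finite geometries [3, 4]. The summation used to check it is the one in the usual proof of the Chevalley–Warning theorem. The new step is to apply the identity
$$
(q-1)b=(q-b)+(b-1)q \tag{2}
$$
to each nonzero digit $b$ of $a$, which shows that the word satisfies every check in (1). The dimension count and the lower bound are the same as in [1], and we include the standard proof of the BCH bound.

## 2. Proof of the Theorem

We use the elementary fact that, with $0^0=1$,
$$
\sum_{t\in\mathbb F_q}t^r=0\qquad(0\le r<q-1). \tag{3}
$$
For $r=0$ the sum is $q=0$. Otherwise it is unchanged on multiplication by $\gamma^r\ne1$, where $\gamma$ generates $\mathbb F_q^*$.

**Dimension.** Exactly $\binom mi(q-1)^i$ integers in $[0,q^m)$ have $i$ nonzero digits. Hence the dimension $n-\deg g=q^m-1-|I|$ is as stated.

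**Every nonzero codeword has weight at least $\delta$.** The least integer with $h+1$ nonzero digits is $\delta$, so $1,\dots,\delta-1\in I$. Suppose that $c\in\mho$ has support $T$ with $0<|T|<\delta$. Choose $y\in T$ and put
$$
f(X)=X\prod_{x\in T\setminus\{y\}}(X-x).
$$
All exponents occurring in $f$ lie in $I$. So (1) gives $0=\sum_x c(x)f(x)=c(y)f(y)$, although both factors are nonzero. This is a contradiction.

**There is a codeword of weight $\delta$.** Let $V\subseteq F$ be an $\mathbb F_q$-subspace with basis $e_0,\dots,e_h$, and put
$$
S=\{v^{q-1}:v\in V\setminus\{0\}\}.
$$
Two elements of $F^*$ have the same $(q-1)$-th power exactly when their ratio lies in $\mathbb F_q^*$. So each element of $S$ arises $q-1$ times, and $|S|=(q^{h+1}-1)/(q-1)=\delta$.

We show that the indicator function of $S$ satisfies (1). Fix $a\in I$. Applying (2) to each nonzero digit of $a$ gives
$$
(q-1)\sum_{x\in S}x^a
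=\sum_{v\in V}v^{(q-1)a}
=\sum_{v\in V}\ \prod_{j:\,a_j\ne0}
\big(v^{q^j}\big)^{q-a_j}\big(v^{q^{j+1}}\big)^{a_j-1}. \tag{4}
$$
Write $v=\sum_{i=0}^h t_ie_i$ with $t_i\in\mathbb F_q$. For every $j\ge0$, the power $v^{q^j}=\sum_i t_ie_i^{q^j}$ is a linear form in the $t_i$ with coefficients in $F$. Each nonzero digit contributes $(q-a_j)+(a_j-1)=q-1$ such linear factors to the product in (4).

The product is therefore a polynomial of degree at most $h(q-1)$ in the $h+1$ variables $t_0,\dots,t_h$. In each of its monomials, some variable has exponent less than $q-1$. Summing the monomial over that variable gives $0$, by (3). Thus (4) vanishes. Since $q-1\ne0$ in $F$, we get $\sum_{x\in S}x^a=0$. $\qquad\blacksquare$

**Example.** Take $q=3$, $h=1$ and any $\theta\in F\setminus\mathbb F_3$. The subspace with basis $1,\theta$ gives
$$
S=\{1,\ \theta^2,\ (\theta+1)^2,\ (\theta-1)^2\}.
$$
The sum of these elements is $3\theta^2+3=0$, and the sum of their squares is $3\theta^4+12\theta^2+3=0$. The other checks in (1) are Frobenius images of these two.

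## 3. The extended code

Ding, Li and Xia also show that the extended code $\widehat\mho$ is affine-invariant and holds $2$-designs [1, Section V]. They derive affine invariance, stated there for prime $q$, from the Kasami–Lin–Peterson criterion. Only the binomial expansion behind that criterion is needed, and it works for every prime power. The relation $\widehat d=d+1$, reproved below, is from [2].

**Corollary.** *The code $\widehat\mho(q,m,h)$ is invariant under all maps $x\mapsto ux+w$ with $u\in F^*$ and $w\in F$. For each nonzero weight that occurs, the supports of the codewords of that weight form a $2$-design. The minimum distance is $\delta+1$.*

*Proof.* Label the parity coordinate by $0\in F$. Then $\widehat\mho$ consists of the functions $c:F\to\mathbb F_q$ such that
$$
\sum_{x\in F}c(x)x^a=0\qquad\text{for all }0\le a<q^m\text{ with }\operatorname{wt}(a)\le h.
$$
For such an $a$, the polynomial
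$$
(uX+w)^a=\prod_j\big(u^{q^j}X^{q^j}+w^{q^j}\big)^{a_j}
$$
involves only monomials $X^b$ with digits $b_j\le a_j$, and so with $\operatorname{wt}(b)\le h$. Hence $\sum_x c(x)(ux+w)^a=0$ for every $c\in\widehat\mho$. This is the asserted invariance.

The affine maps permute the supports of any given size, and they carry any pair of distinct points to any other pair. So every pair lies in the same number of these supports, which is the $2$-design property.

Finally, any nonzero $c\in\widehat\mho$ can be translated so that $c(0)\ne0$. Its entries sum to zero, so its restriction to $F^*$ is a nonzero word of $\mho$. Thus $c$ has weight at least $\delta+1$. The extension of the indicator function of $S$ has weight at most $\delta+1$, so this bound is attained. $\qquad\blacksquare$

The other open problems of [1], on the distances of the dual and reversible codes, are not addressed here.

## References

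The references are for credit and comparison only. The proofs above use no result from them.

[1] C. Ding, C. Li and Y. Xia, *Another generalisation of the Reed–Muller codes*, arXiv:1605.03796 (2016).

[2] C. Ding, C. Li and Y. Xia, *Another generalisation of the binary Reed–Muller codes and its applications*, Finite Fields Appl. 53 (2018), 144–174.

[3] P. Delsarte, J.-M. Goethals and F. J. MacWilliams, *On generalized Reed–Muller codes and their relatives*, Information and Control 16 (1970), 403–442.

[4] E. F. Assmus, Jr. and J. D. Key, *Designs and Their Codes*, Cambridge University Press, 1992, Chapter 5.

[5] L. Hu and K. Feng, *Minimum distance of new generalizations of the punctured binary Reed–Muller codes*, arXiv:1805.10562 (2018).

[6] Y. Chen, H. Chen, C. Ding and H. Lao, *On the minimum distances of some families of Goppa codes and BCH codes*, arXiv:2604.25354 (2026).

[7] Z. Sun, *The exact parameters of a family of BCH codes*, arXiv:2507.15247 (2025).

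[8] R. Zheng, *Minimum distances of primitive narrow-sense BCH codes via good zero-sets*, arXiv:2609.21994 (2026).
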